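\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bigO}[1]{\mathcal{O}(#1)}
\DeclareMathOperator{\mad}{mad}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{problem}{Problem}

\title{\textbf{A short proof of a quadratic bound for\\ recolouring planar graphs with seven colours}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Two $k$-colourings of a graph $G$ are adjacent in the reconfiguration graph $R_k(G)$ when they disagree at a single vertex. For planar graphs $G$ on $n$ vertices, Eiben and Feghali bounded the diameter of $R_7(G)$ by $2^{\bigO{\sqrt n}}$, and Bousquet and Heinrich lowered this to $\bigO{n^6}$.

We give a one-page proof that the diameter is at most $2n^2$, which is the order predicted by Cereceda's conjecture. The proof is a single induction that deletes one vertex at a time, and it uses planarity only through Euler's formula.
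\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph, and let $k$ be a positive integer. A $k$-colouring of $G$ assigns a colour from $\{1,\dots,k\}$ to each vertex so that adjacent vertices get different colours. A \emph{recolouring} changes the colour of one vertex in such a way that the result is again a $k$-colouring. The reconfiguration graph $R_k(G)$ is the graph on the $k$-colourings of $G$ whose edges correspond to recolourings. We call $G$ \emph{$d$-degenerate} if each of its non-empty subgraphs has minimum degree at most $d$. Planar graphs, for instance, are $5$-degenerate.

If $G$ is $d$-degenerate, then $R_{d+2}(G)$ is connected \cite{CHJ,DFFV}. To see this, delete a vertex of degree at most $d$, recolour the rest by induction, and put the vertex back, changing its colour whenever it is in the way. This argument gives an exponential bound on the diameter, and Cereceda \cite{cereceda} proposed that much more is true.

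\begin{conjecture}\label{conj:cereceda}
For each fixed $d\geq 1$ and every $d$-degenerate graph $G$ on $n$ vertices, the diameter of $R_{d+2}(G)$ is $\bigO{n^2}$.
\end{conjecture}

For planar graphs, Bousquet and Perarnau \cite{BP} obtained a polynomial bound with eight colours. With seven colours, the first subexponential bound was $2^{\bigO{\sqrt n}}$, due to Eiben and Feghali \cite{EF}. They eliminate one colour by a recursive algorithm and a second by vertex identifications and Kempe changes, and they finish with two vertex partition theorems and a result of Cereceda.

Bousquet and Heinrich \cite{BH} then proved Conjecture~\ref{conj:cereceda} with $\bigO{n^{d+1}}$ in place of $\bigO{n^2}$. They pass to list colourings and use induction on the number of colours. Each step builds, vertex by vertex and with many calls to the induction hypothesis, a colour class whose removal lowers the degeneracy. Layered versions of this recursion appear in \cite{feghali,ZL}. To our knowledge, this method has so far given both the simplest proof of the theorem of Eiben and Feghali and the best bound, $\bigO{n^6}$. A quadratic bound for planar graphs was known with nine colours \cite{BH}, and a linear bound with ten \cite{DF}.

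We show that the original vertex deletion argument is enough, provided that the vertex to be deleted is chosen well.

\begin{theorem}\label{thm:planar}
If $G$ is a planar graph on $n$ vertices, then the diameter of $R_7(G)$ is at most $2n^2$. In particular, it is at most $2^{\bigO{\sqrt n}}$.
\end{theorem}

Thus planar graphs satisfy the case $d=5$ of Conjecture~\ref{conj:cereceda}. The proof eliminates no colours and needs no lists, Kempe changes or partition theorems.

Two of its ingredients are borrowed. The rule for putting a vertex back (Lemma~\ref{lem:extend}) is standard: it is used in \cite{BP} and in the base case of the induction in \cite{BH}, and it was stated explicitly by Bartier et al.\ \cite{bartier}. The way we split a weight function in Lemma~\ref{lem:weights} is the local ratio technique of Bar-Yehuda and Even \cite{BE}, which Bafna, Berman and Fujito \cite{BBF} applied with degree-dependent weights to approximate feedback vertex sets. Our contribution is the invariant~(i) of Lemma~\ref{lem:weights}, together with the observation that this technique turns it into a bound on the diameter.

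\section{Proof of Theorem \ref{thm:planar}}

Define the \emph{slack} of a vertex $u$ of a graph $G$ to be
\[
s_G(u)=6-\deg_G(u),
\]
which may be negative. By Euler's formula, a planar graph $G$ on $n\geq 1$ vertices has at most $3n-3$ edges, and so
\begin{equation}\label{eq:euler}
\sum_{u\in V(G)} s_G(u)=6n-2|E(G)|\geq 6.
\end{equation}

We need two lemmas. The first says that a vertex of slack $s\geq 1$ has to move only once for every $s$ moves of its neighbours. We include the usual proof, following Cranston~\cite{cranston}.

\begin{lemma}[\cite{bartier}]\label{lem:extend}
Let $\alpha$ and $\beta$ be $7$-colourings of a graph $G$, and let $v$ be a vertex of slack $s\geq 1$. Consider a sequence of recolourings of $G-v$ from the restriction of $\alpha$ to that of $\beta$, in which the neighbours of $v$ are recoloured $m$ times in total. By inserting at most $m/s+2$ recolourings of $v$, we can extend it to a sequence of recolourings of $G$ from $\alpha$ to $\beta$.
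\end{lemma}

\begin{proof}
Cut the $m$ recolourings of neighbours of $v$ into $\lceil m/s\rceil$ consecutive blocks of size at most $s$. Just before each block begins, give $v$ a colour that is neither present on a neighbour of $v$ nor assigned in that block. Such a colour exists, since at most $\deg_G(v)+s=6$ colours are excluded, and it keeps $v$ free of conflicts until the next block begins. At the very end, give $v$ the colour $\beta(v)$. The colour of $v$ changes at most $\lceil m/s\rceil+1\leq m/s+2$ times.
\end{proof}

The second lemma counts recolourings with weights. Part~(i) says that the count is linear when each vertex is weighted by its slack. Since slacks can be negative, this alone does not bound the length of the sequence. However, its proof works whichever vertex of positive slack we delete, and we use this freedom to obtain part~(ii).

\begin{lemma}\label{lem:weights}
Let $G=(V,E)$ be a planar graph on $n$ vertices, let $\alpha$ and $\beta$ be $7$-colourings of $G$, and let $w\colon V\to\mathbb{R}_{\geq 0}$. Then there is a sequence of recolourings from $\alpha$ to $\beta$ such that, if $r(u)$ denotes the number of times that $u$ is recoloured,
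\[
\textup{(i)}\quad \sum_{u\in V} s_G(u)\,r(u)\leq 12n
\qquad\text{and}\qquad
\textup{(ii)}\quad \sum_{u\in V} w(u)\,r(u)\leq 2n\sum_{u\in V} w(u).
\]
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Let $n\geq 1$. By \eqref{eq:euler}, some vertex has positive slack. Among all such vertices, choose $v$ to minimise $w(v)/s_G(v)$. Let $\lambda\geq 0$ be this minimum, and put
\[
w'(u)=w(u)-\lambda\, s_G(u)\qquad\text{for all } u\in V.
\]
Then $w'(v)=0$. Also $w'(u)\geq 0$ for every $u$: this follows from the choice of $v$ if $s_G(u)>0$, and from $\lambda\geq 0$ otherwise.

Apply the induction hypothesis to $G-v$ with the restrictions of $\alpha$, $\beta$ and $w'$, and extend the resulting sequence to $G$ by Lemma~\ref{lem:extend}. The extension does not change $r(u)$ for $u\neq v$. Writing $m=\sum_{u\in N(v)}r(u)$, we have
\[
s_G(v)\,r(v)\leq m+2s_G(v)\leq m+12.
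\]
Putting $v$ back lowers the slack of each of its neighbours by one and leaves the other slacks unchanged. Therefore
\begin{align}
\sum_{u\in V} s_G(u)\,r(u)
&=\sum_{u\neq v} s_{G-v}(u)\,r(u)-m+s_G(v)\,r(v)\nonumber\\
&\leq 12(n-1)-m+(m+12)=12n,\label{eq:one}
\end{align}
which is (i). For (ii), we use the induction hypothesis together with $w'(v)=0$, then (i), and finally \eqref{eq:euler}:
\begin{align}
\sum_{u\in V} w(u)\,r(u)
&=\sum_{u\neq v} w'(u)\,r(u)+\lambda\sum_{u\in V} s_G(u)\,r(u)\nonumber\\
&\leq 2(n-1)\sum_{u\in V} w'(u)+12n\lambda\nonumber\\
&\leq 2n\sum_{u\in V} w'(u)+2n\lambda\sum_{u\in V}s_G(u)
=2n\sum_{u\in V} w(u).\label{eq:two}
\end{align}
This completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:planar}]
Given two $7$-colourings of $G$, apply Lemma~\ref{lem:weights} with $w(u)=1$ for every vertex $u$. By (ii), they are joined by a sequence of $\sum_{u} r(u)\leq 2n^2$ recolourings.
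\end{proof}

\section{Final remarks}

The order in which the proof deletes the vertices depends only on $G$, and not on the two colourings. The proof also yields a polynomial-time algorithm. Indeed, starting from unit weights, the weights at every stage lie in $[0,n]$ and have a common denominator of at most $6^n$, and each intermediate sequence is a subsequence of the final one.

Since planarity entered only through \eqref{eq:euler}, the argument applies to other sparse graphs, and it does so even for list colourings. Let $\mad(G)$ be the largest average degree of a non-empty subgraph of $G$. Given a list $L(u)$ of colours for each vertex $u$, an \emph{$L$-colouring} is a proper colouring in which every vertex takes a colour from its list.

\begin{theorem}\label{thm:mad}
Let $d$ be a positive integer, let $\epsilon>0$, and let $G$ be a graph on $n$ vertices with $\mad(G)\leq d-\epsilon$. If $|L(u)|\geq d+1$ for every vertex $u$, then any two $L$-colourings of $G$ are joined, through $L$-colourings, by at most $2dn/\epsilon$ recolourings.
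\end{theorem}

\begin{proof}
Redefine the slack as $s_G(u)=d-\deg_G(u)$. Lemma~\ref{lem:extend} holds for $L$-colourings, because its proof excludes at most $d$ colours from $L(v)$. The hypotheses pass to subgraphs, and in place of \eqref{eq:euler} they give $\sum_u s_G(u)\geq\epsilon n$. We follow the induction of Lemma~\ref{lem:weights}, with the same choice of $v$, $\lambda$ and $w'$, replacing the right-hand sides of (i) and (ii) by $2dn$ and $(2d/\epsilon)\sum_u w(u)$. Now $s_G(v)\,r(v)\leq m+2d$, so \eqref{eq:one} and \eqref{eq:two} become
\begin{align*}
\sum_u s_G(u)\,r(u)&\leq 2d(n-1)-m+(m+2d)=2dn,\\
\sum_u w(u)\,r(u)&\leq\frac{2d}{\epsilon}\sum_u w'(u)+2dn\lambda
\leq\frac{2d}{\epsilon}\sum_u\big(w'(u)+\lambda s_G(u)\big)=\frac{2d}{\epsilon}\sum_u w(u).
\end{align*}
Taking unit weights gives the result.
\end{proof}

For fixed $d$ and $\epsilon$, Theorem~\ref{thm:mad} removes the logarithmic factors from the bound $\bigO{n(\log n)^{d-1}}$ of Feghali \cite{feghali} and from its refinement by Zheng and Lu \cite{ZL}. We record three special cases.
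\begin{itemize}
\item If $G$ is planar and $k\geq 8$, then $R_k(G)$ has diameter at most $14n$. Here $d=7$ and $\epsilon=1$.
\item If $\mad(G)<d$ for an integer $d$, then $\mad(G)\leq d-1/n$, so $R_{d+1}(G)$ has diameter at most $2dn^2$. For $d=2$, the quadratic order is attained by paths \cite{BJLPP}.
\item Lists of size at least $\lceil\mad(G)\rceil+2$ give diameter at most $2(\lceil\mad(G)\rceil+1)n$. Here $d=\lceil\mad(G)\rceil+1$ and $\epsilon=1$. This proves a conjecture of Cambie, Cames van Batenburg and Cranston; see \cite[Conjecture~A]{CWY}.
\end{itemize}

Some cases of the last conjecture were proved in \cite{cranston,CWY} in a stronger form, in which every vertex is recoloured a bounded number of times. Our argument bounds only a weighted average, which suggests the following question.

\begin{problem}
In Theorem~\ref{thm:mad}, can the sequence be chosen so that the number of recolourings of each vertex is bounded in terms of $d$ and $\epsilon$ alone?
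\end{problem}

A $d$-degenerate graph can have average degree close to $2d$, so Theorem~\ref{thm:mad} does not settle Conjecture~\ref{conj:cereceda} in general. We also do not know whether the exponent in Theorem~\ref{thm:planar} is best possible.

\begin{problem}
Is there a family of planar graphs $G$ on $n$ vertices for which $R_7(G)$ has diameter $\Omega(n^2)$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BBF}
V.~Bafna, P.~Berman, and T.~Fujito.
A 2-approximation algorithm for the undirected feedback vertex set problem.
\emph{SIAM J. Discrete Math.}, 12(3):289--297, 1999.

\bibitem{BE}
R.~Bar-Yehuda and S.~Even.
A local-ratio theorem for approximating the weighted vertex cover problem.
\emph{Ann. Discrete Math.}, 25, 1985.

\bibitem{bartier}
V.~Bartier, N.~Bousquet, C.~Feghali, M.~Heinrich, B.~Moore, and T.~Pierron.
Recoloring planar graphs of girth at least five.
\emph{SIAM J. Discrete Math.}, 37, 2023. arXiv:2112.00631.

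\bibitem{BJLPP}
M.~Bonamy, M.~Johnson, I.~Lignos, V.~Patel, and D.~Paulusma.
Reconfiguration graphs for vertex colourings of chordal and chordal bipartite graphs.
\emph{J. Comb. Optim.}, 27:132--143, 2014.

\bibitem{BH}
N.~Bousquet and M.~Heinrich.
A polynomial version of Cereceda's conjecture.
\emph{J. Combin. Theory Ser. B}, 155:1--16, 2022. arXiv:1903.05619.

\bibitem{BP}
N.~Bousquet and G.~Perarnau.
Fast recoloring of sparse graphs.
\emph{European J. Combin.}, 52:1--11, 2016. arXiv:1411.6997.

\bibitem{cereceda}
L.~Cereceda.
\emph{Mixing graph colourings}.
PhD thesis, London School of Economics, 2007.

\bibitem{CHJ}
L.~Cereceda, J.~van den Heuvel, and M.~Johnson.
Connectedness of the graph of vertex-colourings.
\emph{Discrete Math.}, 308:913--919, 2008.

\bibitem{cranston}
D.~W. Cranston.
List-recoloring of sparse graphs.
arXiv:2201.05133, 2022.

\bibitem{CWY}
D.~W. Cranston, X.~Wang, and G.~Yu.
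List-recoloring of graphs with small maximum average degree.
arXiv:2612.08268, 2026.

\bibitem{DF}
Z.~Dvo\v{r}\'ak and C.~Feghali.
A Thomassen-type method for planar graph recoloring.
\emph{European J. Combin.}, 95, 2021. arXiv:2006.09269.

\bibitem{DFFV}
M.~Dyer, A.~D. Flaxman, A.~M. Frieze, and E.~Vigoda.
Randomly coloring sparse random graphs with fewer colors than the maximum degree.
\emph{Random Structures Algorithms}, 29:450--465, 2006.

\bibitem{EF}
E.~Eiben and C.~Feghali.
Towards Cereceda's conjecture for planar graphs.
\emph{J. Graph Theory}, 94, 2020. arXiv:1810.00731.

\bibitem{feghali}
C.~Feghali.
Reconfiguring colorings of graphs with bounded maximum average degree.
\emph{J. Combin. Theory Ser. B}, 147:133--138, 2021. arXiv:1904.12698.

\bibitem{ZL}
R.~Zheng and J.~Lu.
The diameter of recoloring graphs under a maximum average degree bound.
arXiv:2609.32688, 2026.

\end{thebibliography}

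\end{document}
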